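\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\bC}{\mathbb C}\newcommand{\bR}{\mathbb R}
\newcommand{\bQ}{\mathbb Q}\newcommand{\bZ}{\mathbb Z}
\newcommand{\bE}{\mathbb E}
\newcommand{\cO}{\mathcal O}\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}\newcommand{\cA}{\mathcal A}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Rbar}{\overline{\mathcal R}}
\newcommand{\Rub}{\mathbf{Rub}}
\newcommand{\logDR}{\mathsf{logDR}}
\newcommand{\hDR}{\widehat{\mathsf{DR}}}
\newcommand{\PDR}{\mathsf{PDR}}
\newcommand{\St}{\mathsf{St}}
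\newcommand{\sB}{\mathsf B}
\newcommand{\cvol}{\overline{\operatorname{vol}}}
\newcommand{\DRvol}{\overline{\operatorname{vol}}{}^{\mathsf{DR}}}
\newcommand{\MV}{\overline{\operatorname{MV}}}
\newcommand{\bfb}{\mathbf b}\newcommand{\bfc}{\mathbf c}
\newcommand{\bfL}{\mathbf L}
\newcommand{\ii}{\mathrm i}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Witten--Kontsevich cycles and the DR-cycle]
{Completed volumes with double poles, Witten--Kontsevich cycles and the DR-cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\"oller and Prado proved that the completed volume of an odd stratum of quadratic differentials, a sum over cylinder graphs, is the top power of the tautological class on the double ramification cycle. We extend this to signatures with any number of double poles, where it becomes the constant term of an identity between polynomials in the boundary lengths.
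\par
We also lift the comparison from numbers to cycles. One Chern class on the double ramification cycle cuts out the Witten--Kontsevich cycle, and on each horizontal boundary stratum it cuts out the product of these cycles. Hence every cylinder graph separately contributes an intersection number on the double ramification cycle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Masur--Veech volume of a stratum of quadratic differentials with singularities of odd order can be approached from two sides. Cutting square-tiled surfaces along horizontal cylinders leads to ribbon graphs, and thus to the combinatorial cycles of Witten and Kontsevich \cite{Kon}. For principal strata this was carried out in \cite{DGZZ}. In \cite{ABC} the resulting graph sum appears as the constant term of a \emph{Masur--Veech polynomial}, which counts square-tiled surfaces with long boundaries. For the other odd strata the graph sum is the \emph{completed volume} of Duryev--Goujard--Yakovlev \cite{DGY}.

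On the algebraic side, the volume is the top power of the tautological class \cite{CMS}. M\"oller and Prado \cite[Theorem~1.1]{MP1} showed that the same power, integrated over the double ramification (DR) cycle, gives the completed volume. They match two recursions that reduce either number to true volumes. In \cite{MP2} they went on to prove wall-crossing formulas, KdV equations and large genus asymptotics for these DR-integrals.

Their comparison is an equality of numbers for strata of finite area. It does not say what the boundary lengths, a single cylinder graph, or the Witten--Kontsevich cycles themselves correspond to on the DR-cycle. We answer these three questions.

Throughout, $\mu=(m_1,\dots,m_s)$ is a non-empty tuple of odd integers $m_i\geq-1$, and $(\mu,-2^n)$ with $n\geq0$ is a signature in genus~$g$. We write
\[
\sum_{i=1}^s m_i=4g-4+2n,\qquad p=g-1+\frac s2 .
\]
The odd singularities are $z_1,\dots,z_s$ and the double poles are $x_1,\dots,x_n$. Homology and cohomology have rational coefficients unless stated otherwise.

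\medskip
\paragraph{\textbf{Ribbon graph completed volumes}}
For $n\geq1$ let $W_\mu$ be the Witten--Kontsevich cycle of metric ribbon graphs with labeled vertices of valencies $m_i+2$ and with $n$ labeled faces of fixed perimeters. It has real dimension $2p$, see Section~\ref{sec:ribbon}. The Kontsevich polynomial of \cite[Definition~2.3]{DGY} is
\begin{equation}\label{eq:N}
N_\mu(\bfL)=2^g\int_{W_\mu}\exp\Bigl(\frac14\sum_jL_j^2\psi_j\Bigr).
\end{equation}
Let $\Delta$ be a stable graph of genus $g$ with legs $z_i$ and $x_j$. The \emph{faces} at a vertex~$v$ are the adjacent half-edges of edges and the adjacent legs~$x_j$. Let $n_v$ be their number, and let $\mu_v$ list the orders of the legs $z_i$ at~$v$. We call $\Delta$ a \emph{cylinder graph} if, for every~$v$, we have $n_v\geq1$ and $(\mu_v,-2^{n_v})$ is a signature in genus~$g_v$. By stability $\mu_v$ is then non-empty. The \emph{completed Masur--Veech polynomial} is the sum over cylinder graphs
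\begin{equation}\label{eq:MV}
\MV_\mu(\bfL)=\sum_\Delta\frac{2^{1-|V(\Delta)|}}{|\Aut\Delta|}
\int_{\bR_{>0}^{E(\Delta)}}\prod_vN_{\mu_v}(\bfL,\ell)\prod_e\frac{\ell_e\,d\ell_e}{\exp(\ell_e)-1},
\end{equation}
where $x_j$ has perimeter $L_j$ and both halves of $e$ have perimeter~$\ell_e$. For $\mu=(1^s)$ this is $s!\,2^{g-p}$ times the polynomial of \cite{ABC}. For $n=0$ the number $2^{2p+1}\MV_\mu/(2p-1)!$ is the completed volume of \cite{DGY}. We use the normalization
\begin{equation}\label{eq:volrib}
\cvol(\mu;\bfb)=4^{p-g}(-\pi^2)^{-p}\,\MV_\mu(2\pi\ii\,\bfb),
\end{equation}
which for $n=0$ is that of \cite{MP1}.

\medskip
\paragraph{\textbf{DR-completed volumes}}
Let $\logDR$ be the logarithmic DR-cycle of signature $(\mu,-2^n)$ and let $\zeta=c_1(\cO(1))$. On a cover $\hDR$ of degree $2^{n-1}$ the canonical double cover $\wh C\to C$ is defined, with labeled preimages $x_j^\pm$ of the double poles. Its anti-invariant differentials with at most simple poles at the $x_j^\pm$ form a bundle $\bE$ of rank $p+n$. The square root of the quadratic differential spans a line $\cT\subset\bE$. We define the \emph{Strebel class}
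\[
\St=c_{p+n-1}(\bE/\cT).
\]
For $\bfb\in\bZ^n$ let $\PDR(\bfb)$ be the pullback of the zero section of the Prym variety by the divisor $\sum_jb_j(x_j^+-x_j^-)$. Sections~\ref{sec:DR} and~\ref{sec:prym} give the precise definitions. We set
\begin{equation}\label{eq:volDR}
\DRvol(\mu;\bfb)=4^p\int_{\hDR}\St\cdot\PDR(\bfb).
\end{equation}

\begin{theorem}\label{thm:main}
For all odd $m_i\geq-1$, all $n\geq0$ and all $\bfb\in\bZ^n$,
\[
\DRvol(\mu;\bfb)=\cvol(\mu;\bfb).
\]
At $\bfb=0$ this reads
\begin{equation}\label{eq:const}
\int_{\logDR}\zeta^{2g-3+s+n}=\cvol(\mu;0).
\end{equation}
\end{theorem}

The case $n=0$ is the theorem of M\"oller and Prado. We obtain it anew, without either recursion and without passing through true volumes. For principal strata, Theorem~\ref{thm:main} expresses the whole polynomial of \cite{ABC} as an intersection number on a space of quadratic differentials.

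\medskip
\paragraph{\textbf{From numbers to cycles}}
For a cylinder graph $\Delta$ let $j_\Delta$ be the gluing map of double covers along~$\Delta$. Let $\varpi$ be the map to the product of Kontsevich's compactifications $K_v$ of the moduli spaces at the vertices.

\begin{theorem}\label{thm:cycles}
For every cylinder graph $\Delta$,
\[
\varpi_*\bigl(\St\cap j_\Delta^!\hDR\bigr)=\prod_{v\in V(\Delta)}[W_{\mu_v}]
\qquad\text{in }H_*\Bigl(\prod_vK_v\Bigr).
\]
In particular $\varpi_*(\St\cap\hDR)=[W_\mu]$ for $n\geq1$.
\end{theorem}

With the Bernoulli numbers $B_{2l}$ we put
\[
\sB(y)=-\sum_{l\geq1}\frac{B_{2l}}{l!}\,y^{l-1},\qquad
\mathsf P_\Delta(\bfb)=\frac{\exp(\sum_jb_j^2\psi_j)}{2^{|E(\Delta)|}|\Aut\Delta|}
\prod_{e=(h,h')}\sB(\psi_h+\psi_{h'}).
\]

\begin{cor}\label{cor:graph}
The contribution of the cylinder graph $\Delta$ to $\cvol(\mu;\bfb)$ is
\[
2^{2p-g}\int_{j_\Delta^!\hDR}\St\cdot\mathsf P_\Delta(\bfb).
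\]
\end{cor}

Witten--Kontsevich cycles are known to be tautological by work of Igusa \cite{Igu} and Mondello \cite{Mon}, following Arbarello--Cornalba \cite{AC}. In complex codimension one, Bertola--Korotkin \cite{BK} related them to the Prym class. The content of Theorem~\ref{thm:cycles} is their position on the DR-cycle. Its proof in Section~\ref{sec:strebel} views the differential with prescribed real residues and imaginary periods as a section of $\bE/\cT$, whose zeros are the Strebel differentials. Such differentials do not extend continuously to stable curves, see \cite{GKN}, so we truncate their definition near the nodes.

\medskip
\paragraph{\textbf{The zero section of the Prym variety}}
The second ingredient, Proposition~\ref{prop:PDR}, shows that the cylinder weights $\mathsf P_\Delta$ are the coefficients of a Pixton-type formula for $\PDR(\bfb)$. Formulas of this kind are known for Jacobians \cite{JPPZ,BMP} and in torus rank one \cite{EvdG,GZ,BFIM}. We prove the case that we need with theta functions. Pushing forward the Poincar\'e bundle twisted by powers of the polarization is an idea from \cite{EvdG}. Reading off a Chern character from a projectively flat connection is modeled on \cite{MOPPZ}.

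\medskip
\paragraph{\textbf{An example: $\mu=(1,-1^3)$ with one double pole}}
Here $g=0$ and $p=1$. The trivial graph contributes $L^2/4$ to \eqref{eq:MV}. Three graphs separate two simple poles from the other points, and each contributes $\pi^2/12$. Hence
\[
\MV_\mu(L)=\tfrac14(L^2+\pi^2),\qquad\cvol(\mu;b)=4b^2-1.
\]
On the other side, $\wh C$ is an elliptic curve with origin over~$z_1$ and a level two structure, so $\lambda_1$ has degree $1/4$ on the base. The residue at $x^+$ is a section of $\cT^\vee$ with divisor $O=\{x^+=0\}$, which gives $\St=\lambda_1+[O]$. The divisor $\PDR(b)$ has degree $4b^2$ on the fibers and restricts to $-\lambda_1$ on~$O$. Thus \eqref{eq:volDR} also equals $4b^2-1$.

\section{The DR-locus and its canonical cover}\label{sec:DR}

On the universal curve over $\Mbar=\Mbar_{g,s+n}$ we fix the line bundles
\[
\cL=\omega^{2}\Bigl(2\sum x_j-\sum m_iz_i\Bigr),\qquad
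\cK=\omega\Bigl(\sum x_j-\sum\tfrac{m_i-1}2z_i\Bigr),
\]
so that $\cK^2=\cL(\sum z_i)$. The projection of any family is denoted by $\pr$.

\subsection{The DR-locus}

We recall what we need from \cite{MW,CGHMS}, see also \cite[Section~2]{MP1}. The stack $\Rub$ over $\Mbar$ parametrizes log curves with a piecewise linear function $\beta$ whose values order the components into levels. We normalize $\beta$ to vanish on the top level and to be positive below. A node is \emph{horizontal} if $\beta$ has slope zero there, and \emph{vertical} otherwise. The following facts hold.
\begin{itemize}
\item[(R1)] $\Rub$ is smooth. The smoothing parameters of the horizontal nodes, with one parameter for each level passage, are part of a coordinate system.
\item[(R2)] The natural map $\cO(-\beta)\to\cO$ is an isomorphism on the top level away from the vertical nodes, and zero on the lower levels. Near a vertical node of slope $\kappa$, with coordinate $u$ on the upper branch, its image is generated by $u^\kappa$ times a function on the base.
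\item[(R3)] For any line bundle $\cL'$ of degree zero on a family of stable curves over~$S$, the locus in $\Rub\times_{\Mbar}S$ where $\cL'(-\beta)$ is fiberwise trivial is proper over~$S$.
\end{itemize}
The \emph{DR-locus} $\cD$ is this locus for~$\cL$. The class $\logDR\in\mathrm{CH}_{2p+n-1}(\cD)$ is the Gysin pullback of $[\Rub]$ along the zero section of the relative Jacobian. We put $\cF=\pr_*\cL(-\beta)$ and $\zeta=-c_1(\cF)$.

\subsection{Double covers}

Let $\Rbar$ be the smooth proper stack \cite{ACV} of admissible double covers $\wh C\to C$ branched at the~$z_i$, with a labeling $x_j^\pm$ of the points over~$x_j$. It is flat over $\Mbar$. We write $\iota$ for the involution and $\wh z_i$ for the point over~$z_i$. The anti-invariant sections of $\omega_{\wh C}(\sum(x_j^++x_j^-))$ form the bundle~$\bE$. Those without poles at the $x_j^\pm$ form a subbundle $\bE_0$ of rank~$p$, and the residues trivialize $\bE/\bE_0$.

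\begin{lemma}\label{le:cover}
There are a flat proper map $\wh\cD\to\cD$ of degree $2^{n-1}$, a map $\wh\cD\to\Rbar$, and a line subbundle $\cT\subset\bE$ on $\wh\cD$ with $\cT^2=\cF$. Horizontal nodes are unramified in $\wh C$. A local generator of $\cT$ is a square root of the quadratic differential on the top level and vanishes on the lower levels. Near a vertical node of $\wh C$ it is a holomorphic multiple of $du$, where $u$ is a coordinate on the upper branch.
\end{lemma}

\begin{proof}
Pass to the square root stack of the level parameters, which is flat of degree one, and to the gerbe of square roots $\cT$ of~$\cF$, which has degree $1/2$. The values of $\beta$ and the lengths of the vertical edges are now divisible by two. So there is a twisted curve \cite{Ols} with stabilizers of order two at the nodes of odd slope, and $\beta/2$ is piecewise linear on it.

The bundle $\cA=\cK(-\beta/2)\otimes\cT^{-1}$ comes with an isomorphism $\cA^2\cong\cO(\sum z_i)$, and the stabilizers act faithfully on it. It therefore defines an admissible double cover. Labeling the points over the $x_j$ has degree $2^n$ and yields~$\wh\cD$.

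The tautological section of $\cA$ on $\wh C$ is anti-invariant with divisor $\sum\wh z_i$. Composed with $\cO(-\beta/2)\to\cO$, it gives a map
\[
\cT\to\omega_{\wh C}\Bigl(\sum(x_j^++x_j^-)-\sum(m_i+1)\wh z_i\Bigr).
\]
Since $m_i\geq-1$, this defines $\cT\to\bE$. The remaining claims follow from (R2).
\end{proof}

We let $\hDR$ be the flat pullback of $\logDR$ to~$\wh\cD$.

\subsection{Boundary strata and active nodes}

For a stable graph $\Delta$ let $\Mbar_\Delta\to\Mbar$ be the gluing map. Consider the open and closed part of $\Rbar\times_{\Mbar}\Mbar_\Delta$ where the cover is unramified over the edges of~$\Delta$. Let $\Rbar_\Delta$ be its \'etale cover of degree $2^{|E(\Delta)|}$ on which a preimage of each edge is chosen. The map $j_\Delta\colon\Rbar_\Delta\to\Rbar$ has a normal bundle with Chern roots $-\psi_h-\psi_{h'}$. For a cylinder graph, $\Rbar_\Delta=\prod_v\Rbar_v$, and the chosen preimage of $(h,h')$ joins $h^+$ to~$h'^+$.

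Call a node of $C$ \emph{active} if some element of $\bE$ has a non-zero residue over it. Anti-invariant differentials have no residue at fixed points, so ramified nodes are inactive. An unramified node is inactive if and only if it cuts off an unmarked subcurve over which the cover is trivial. This follows from the residue theorem and the existence of differentials of the third kind on connected nodal curves. In particular, activity of an edge is locally constant on~$\Rbar_\Delta$. All edges are active if every vertex carries some~$z_i$.

\begin{lemma}\label{le:vanish}
Let $\mathcal R'$ be a connected component of $\Rbar_\Delta$ on which all edges are active. Then $\St$ vanishes on each connected component of $\wh\cD\times_{\Rbar}\mathcal R'$ on which some edge of $\Delta$ is vertical. If $\Delta$ has an edge and is not a cylinder graph, then $\St$ vanishes on all components.
\end{lemma}

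\begin{proof}
The slopes at the edges are locally constant. The residue at an active edge is a surjection $\bE\to\cO$. If the edge is vertical, this map kills $\cT$. Then $\bE/\cT$ has a trivial quotient of rank one, and its top Chern class vanishes. If all edges are horizontal, then $\cL$ has degree zero on the subcurve of each vertex. This is the condition that defines cylinder graphs.
\end{proof}

\section{Witten--Kontsevich cycles}\label{sec:ribbon}

We follow \cite{Kon,Loo} and \cite[Sections~1, 2 and~4]{Mon}. Let $n\geq1$ and fix positive perimeters $\bfc=(c_1,\dots,c_n)$ that are linearly independent over~$\bQ$.

A component $Y$ of a stable curve is \emph{visible} if it contains some~$x_j$. Its normalization then carries a unique Strebel differential with the following property: the critical graph has one face of perimeter $c_j$ around each $x_j\in Y$, and has all other special points among its vertices. These metric ribbon graphs, with the topological type of the invisible part, define a continuous map $\varpi\colon\Mbar\to K$ to Kontsevich's compactification. The map is an embedding on the locus of smooth curves. The space $K$ is a finite polyhedral orbi-complex whose cells parametrize edge lengths.

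The classes $\psi_j$ at the $x_j$ descend to~$K$. They are represented there by
\[
\Psi_j=\sum_{a<b}d(l_a/c_j)\wedge d(l_b/c_j),
\]
where $l_1,l_2,\dots$ are the sides of the $j$-th face in counterclockwise order.

Let $g_Y$ be the genus of the normalization of $Y$, and $s_Y$ the number of its special points that are not faces. If the graph on $Y$ has no further vertices, it has $2g_Y-2+s_Y$ more edges than faces. The perimeter map is defined over $\bQ$ and has $\bfc$ in its image, so it is surjective. The corresponding cell thus has dimension
\begin{equation}\label{eq:dim}
\sum_{Y\text{ visible}}(2g_Y-2+s_Y).
\end{equation}

The locus $W_\mu$ is the union of the open cells of smooth curves whose graph has exactly the vertices~$z_i$, of valencies $m_i+2$. These cells have dimension~$2p$. They are oriented by Kontsevich's symplectic form $\sum_jc_j^2\Psi_j$. With their orbifold weights they form a cycle $[W_\mu]\in H_{2p}(K)$.

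\section{The Strebel class}\label{sec:strebel}

The goal of this section is Theorem~\ref{thm:cycles}. We fix a cylinder graph $\Delta$ with edge set~$E$ and put $p_\Delta=\sum_vp_v=p-|E|$. We choose positive numbers $c_h$, one for each face $h$ of~$\Delta$, that are linearly independent over~$\bQ$. Write
\[
K_\Delta=\prod_vK_v,\qquad W_\Delta=\prod_vW_{\mu_v},\qquad\bE_{0,\Delta}=\bigoplus_v\bE_{0,v}.
\]

\subsection{Moving the residues off the walls}\label{sec:walls}

The two residues at an edge add up to zero, so they are never generic. We remove this constraint by a deformation.

For $t\in T=(\bC^*)^E$ let $\bE_t\subset\bigoplus_v\bE_v$ be the subbundle defined by
\[
\Res_{h'^+}=-t_e\Res_{h^+}\qquad\text{for all }e=(h,h').
\]
It has rank $p+n$, and $\bE_1=\bE$. Its elements are the differentials with values in a line bundle $\cN_t$ on $C$ that is trivial on each $C_v$ and is glued by $t_e$ at the edge~$e$.

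Let $\Rub_\Delta$ be the open and closed part of $\Rub\times_{\Mbar}\Mbar_\Delta$ where all edges of $\Delta$ are horizontal. By (R1) it is smooth of codimension~$|E|$. Repeat the constructions of Section~\ref{sec:DR} on $\Rub_\Delta\times T$ with $\cL\otimes\cN_t^2$ and $\cK\otimes\cN_t$, and label the preimages of the edges as well. By (R3) this gives a proper family of stacks $X_t$ over~$T$. It carries a map to $\Rbar_\Delta$, a subbundle $\cT\subset\bE_t$, and a virtual class that specializes to the virtual classes $[X_t]^{\rm vir}$ of the fibers. Since $T$ is connected, the class
\begin{equation}\label{eq:class}
\varpi_*\bigl(c_{p+n-1}(\bE_t/\cT)\cap[X_t]^{\rm vir}\bigr)\in H_{2p_\Delta}(K_\Delta)
\end{equation}
is independent of~$t$.

Gysin maps commute with each other and with flat pullback. So $[X_1]^{\rm vir}$ is the part of $j_\Delta^!\hDR$ where all edges are horizontal. By Lemma~\ref{le:vanish}, the class \eqref{eq:class} is the left hand side in Theorem~\ref{thm:cycles}.

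From now on we take $t_e=-c_{h'}/c_h$ and write $X=X_t$. Let $X^\circ\subset X$ be the open part where all $C_v$ are smooth.

\subsection{Truncated sections and their zeros}

Choose a metric on the total space of the family $\bigsqcup_v\wh C_v$ over~$\Rbar_\Delta$. Let $\rho_\epsilon$ be a continuous $\iota$-invariant function on it with values in $[0,1]$ that vanishes near the nodal locus and equals one outside the $\epsilon$-neighborhood of that locus. By compactness, for small $\epsilon$ it does not vanish identically on any component of any fiber. Thus $\frac\ii2\int\rho_\epsilon\,\phi\wedge\overline{\phi'}$ is a continuous hermitian metric on~$\bE_{0,\Delta}$.

Hence there is a unique continuous section $\eta_\epsilon$ of $\bE_t$ with
\begin{equation}\label{eq:eta}
\Res_{h^+}\eta_\epsilon=c_h\ \text{ for all faces }h,\qquad
\int\rho_\epsilon\,\eta_\epsilon\wedge\bar\phi=0\ \text{ for all }\phi\in\bE_{0,\Delta}.
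\end{equation}
Let $\sigma_\epsilon$ be the induced section of $\bE_t/\cT$ on~$X$. Over $X^\circ$ we define $\eta_0$ and $\sigma_0$ by taking $\rho_0=1$. On any compact subset of $X^\circ$ we have $\sigma_\epsilon=\sigma_0$ for small~$\epsilon$.

\begin{prop}\label{prop:interior}
The stack $X^\circ$ is smooth, and $[X]^{\rm vir}$ restricts to its fundamental class. The section $\sigma_0$ is transverse to zero, and $\varpi$ identifies its zero locus $Z$ with $W_\Delta$ as an oriented orbifold.
\end{prop}

\begin{prop}\label{prop:boundary}
Let $\epsilon_k\to0$, and let $\xi_k$ be zeros of $\sigma_{\epsilon_k}$ that converge to $\xi\in X\setminus X^\circ$. Then $\varpi(\xi)$ lies in a cell of dimension less than $2p_\Delta$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
Let $K'$ be the complement of a closed regular neighborhood of the $(2p_\Delta-1)$-skeleton of~$K_\Delta$. That neighborhood has no homology in degree $2p_\Delta$. So the restriction from $H_{2p_\Delta}(K_\Delta)$ to the Borel--Moore homology of $K'$ is injective.

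Put $X'=\varpi^{-1}(\overline{K'})$. The set $Z\cap X'$ is compact, since the boundary of $W_\Delta$ lies in the skeleton. Let $V$ be a relatively compact open neighborhood of it in~$X^\circ$. For small $\epsilon$ we have $\sigma_\epsilon=\sigma_0$ on~$V$. Moreover, $\sigma_\epsilon$ has no zero in the compact set $X'\setminus V$ for small~$\epsilon$. Indeed, a limit of such zeros would lie in $Z$ if it were in $X^\circ$, and over the skeleton otherwise, by Proposition~\ref{prop:boundary}.

Now localize the top Chern class in \eqref{eq:class} by the continuous section~$\sigma_\epsilon$. By Proposition~\ref{prop:interior} the result over $K'$ is $[W_\Delta\cap K']$.
\end{proof}

\subsection{Proofs}

Both propositions rely on the following criterion.

\begin{lemma}\label{le:potential}
Let $\omega\neq0$ be a differential with at most simple poles and real residues on a compact Riemann surface~$Y$. Let $\Sigma\neq\emptyset$ be a finite set that contains all its zeros and none of its poles. Suppose that $\int_Y\omega\wedge\bar\phi=0$ for all $\phi\in H^0(\omega_Y(\Sigma))$. Then $\omega$ has poles, and $-\omega^2/4\pi^2$ is a Strebel differential with perimeters $|\Res\omega|$ whose critical graph contains~$\Sigma$.
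\end{lemma}

\begin{proof}
Let $f$ be a real harmonic function with logarithmic singularities such that $\omega-2\partial f$ is holomorphic. Stokes' theorem gives
\begin{equation}\label{eq:stokes}
\int_Y\partial f\wedge\bar\phi=2\pi\ii\sum_{y\in\Sigma}f(y)\,\overline{\Res_y\phi}.
\end{equation}
Taking $\phi=\omega-2\partial f$ shows that $\omega=2\partial f$. So $f$ is not constant and $\omega$ has poles. Taking arbitrary $\phi$ shows that $f$ is constant on $\Sigma$, say zero.

All critical points of $f$ now lie on the graph $\{f=0\}$. After removing the poles, $f$ is a proper submersion from each complementary region onto a half-line. Each region is therefore a half-infinite cylinder around one pole.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:interior}]
Over $X^\circ$ there is only one level. The Jacobian of $C$ is an extension of $\prod_v\operatorname{Jac}(C_v)$ by the torus $H^1(\Delta,\bC^*)$. Vanishing in $\prod_v\operatorname{Jac}(C_v)$ cuts out the product of the projectivized strata of signatures $(\mu_v,-2^{n_v})$, and it does so transversally \cite{Sch}.

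All zeros are odd, so the anti-invariant absolute periods of $\omega$ on $\wh C_v$, including the residues, are local coordinates on the unprojectivized strata \cite{BCGGM}. The torus component is a translate of a surjective monomial map in the residues, hence a submersion. This proves the first claim.

\smallskip
\emph{The zero locus.} At a zero of $\sigma_0$ the differential $\omega=\eta_0$ spans~$\cT$. Let $\Sigma$ be the set of ramification points of~$\wh C_v$. For $\phi\in H^0(\omega_{\wh C_v}(\Sigma))$ the differential $\phi-\iota^*\phi$ is holomorphic. So \eqref{eq:eta} and the anti-invariance of $\omega$ give the hypothesis of Lemma~\ref{le:potential}, and the point maps to~$W_\Delta$.

Conversely, the Strebel differentials $q_v$ at a point of $W_\Delta$ glue to a trivialization of $\cL\otimes\cN_t^2$. Up to isomorphism there is a unique lift to $X^\circ$ for which a generator $\omega=2\pi\ii\sqrt q$ of $\cT$ has residue $c_h$ at each $h^+$. The lift has no extra automorphism, since $-1\in\Aut(\cT)$ exchanges the labels. The periods of $\omega$ are imaginary, so $\omega=2\partial f$ with $f$ real, and $\omega=\eta_0$ by \eqref{eq:stokes}. Thus $Z\cong W_\Delta$.

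\smallskip
\emph{Transversality.} The residues give an exact sequence
\[
0\to\bE_{0,\Delta}\to\bE_t/\cT\to\cO^{n+|E|}/\cT\to0
\]
on $X^\circ$. The image of $\sigma_0$ in the last term is holomorphic. It cuts out transversally the locus $F$ where a generator $\omega$ of $\cT$ has residues~$c_h$. Periods identify $F$ locally with an affine space over $H\otimes\bC$, where $H=\bigoplus_vH^1(\wh C_v,\bR)^-$. On $F$ the section $\sigma_0$ equals $\eta_0-\omega\in\bE_{0,\Delta}$. The real isomorphism $\re\colon\bE_{0,\Delta}\to H$ sends it to $-\re[\omega]$. This map is a submersion, and the tangent space of $Z$ is~$\ii H$.

\smallskip
\emph{Orientation.} Orient $H$ by the cup product. The complex orientation of $H\oplus\ii H$ is $(-1)^{p_\Delta}$ times the product orientation. The map $\re$ also changes the orientation by $(-1)^{p_\Delta}$, because $\int\re\phi\wedge\re(\ii\phi)<0$ for $\phi\neq0$. So $Z$ is oriented by the cup product.

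A tangent vector of $Z$ is the cellular cocycle on $\bigsqcup\wh C_v$ given by the variation of the edge lengths. By Stokes' theorem a face of $\wh C_v$ contributes $\frac12\sum_{a<b}dl_a\wedge dl_b$ to the cup product. Each face of $C_v$ has two preimages, so the cup product is $\sum_hc_h^2\Psi_h$. (This identity is \cite[Theorem~2.11]{BK}.)
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:boundary}]
Divide $\eta_{\epsilon_k}(\xi_k)$ by its length in a fixed continuous metric on~$\bE_t$. After passing to a subsequence we obtain $\omega_k\in\cT_{\xi_k}$ that converge to a generator $\omega$ of~$\cT_\xi$. The residues of $\omega$ are $\lambda c_h$ for some $\lambda\geq0$. In this proof nodes and components are those of the curves $\wh C_v$ at~$\xi$. The edges of $\Delta$ are regarded as pairs of marked points.

\smallskip
\emph{Test differentials.} For a component $Y$ let $\Sigma_Y$ consist of the points $\wh z_i$ on $Y$ and the upper ends of vertical nodes on~$Y$. This set is non-empty. In fact, the trivialization of $\cL(-\beta)$ gives a quadratic differential on the normalization of the image of~$Y$. By stability, the sum of $\operatorname{ord}+2$ over its special points is positive. Only the images of points of $\Sigma_Y$ have order greater than~$-2$.

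Consequently, every vertical node starts a descending chain of components that ends at some~$\wh z_i$. Let $\phi_0$ be a differential on the normalization of $Y$ with simple poles in~$\Sigma_Y$. We continue each pole at a vertical node along such a chain by differentials of the third kind, and extend by zero. This gives a stable differential $\phi_1$ whose only additional poles are simple ones at the~$\wh z_i$. Then
\[
\phi=\phi_1-\iota^*\phi_1\in\bE_{0,\Delta}
\]
has no residue at any horizontal node.

We may also start with opposite simple poles at the two branches of a horizontal node~$q$, each compensated by a pole in the set $\Sigma_Y$ of its component. The resulting $\phi$ has non-zero residues at $q$ and $\iota q$, and at no other horizontal node.

For a horizontal node $q$ let $2\pi\ii\,r_q$ be the period along its vanishing cycle, a linear form defined near~$\xi$. We have just shown that the $r_q$, one for each conjugate pair, are linearly independent on $\bE_{0,\Delta}$ at~$\xi$. So every $\phi\in\bE_{0,\Delta}$ at $\xi$ is a limit of elements $\phi_k$ at $\xi_k$ with $r_q(\phi_k)=r_q(\phi)$ for all~$q$.

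\smallskip
\emph{Passing to the limit in \eqref{eq:eta}.} Away from the nodes, the integrand $\rho_{\epsilon_k}\omega_k\wedge\bar\phi_k$ converges with an integrable majorant. In a neck $uu'=\tau$, a convergent sequence of stable differentials has the form
\[
\bigl(r+O(|u|+|u'|)\bigr)\,du/u,
\]
where $2\pi\ii r$ is the vanishing period. In a vertical neck $\omega_k=O(|u|)\,du/u$ by Lemma~\ref{le:cover}. The integral of $(|u|+|u'|)\,|du/u|^2$ over $|u|,|u'|<\delta$ is $O(\delta)$, uniformly in~$\tau$. Therefore
\begin{equation}\label{eq:limit}
0=\frac\ii2\int\rho_{\epsilon_k}\,\omega_k\wedge\bar\phi_k
=\sum_{q\text{ horizontal}}R_{q,k}\,r_q(\omega_k)\,\overline{r_q(\phi)}+O(1),
\end{equation}
where $R_{q,k}$ is the integral of $\rho_{\epsilon_k}|du/u|^2$ over the neck and tends to infinity. If all $r_q(\phi)$ vanish, the same bounds give
\begin{equation}\label{eq:orth}
\int\omega\wedge\bar\phi=0.
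\end{equation}

Apply \eqref{eq:limit} to the test differential of a horizontal node~$q$. The terms for $q$ and $\iota q$ are equal, so $r_q(\omega)=0$. Since $\omega$ has a pole at every horizontal node on the top level, there is no such node.

Next let $Y$ be a top level component. As $\omega$ is anti-invariant and vanishes on the lower levels, \eqref{eq:orth} gives $\int_Y\omega\wedge\bar\phi_0=0$ for all $\phi_0\in H^0(\omega_Y(\Sigma_Y))$. By Lemma~\ref{le:potential}, $\omega$ has a pole on~$Y$. Thus $\lambda>0$, and the top level components are exactly the visible ones. The lemma also shows that $-\omega^2/4\pi^2\lambda^2$ descends to the Strebel differentials that define~$\varpi(\xi)$. Their vertices are the special points other than the faces.

\smallskip
\emph{Dimension count.} The numbers $2g_Y-2+s_Y$, taken over all components of all $C_v$, add up to $2p_\Delta$. Since $\xi\notin X^\circ$ and the top level has no horizontal node, there is a lower level. Its components have no faces, so each contributes at least one by stability. By \eqref{eq:dim} the cell of $\varpi(\xi)$ has dimension less than~$2p_\Delta$.
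\end{proof}

\section{The Prym DR-cycle}\label{sec:prym}

Let $U\subset\Rbar$ be the locus where each connected component of $C$ minus its active nodes contains some~$z_i$. Its complement is the image of those components of the $\Rbar_\Delta$ on which all edges are active and some vertex carries no~$z_i$. None of these $\Delta$ is a cylinder graph.

Let $G\to U$ be the semi-abelian Prym variety, with Lie algebra~$\bE_0^\vee$. We check in Section~\ref{sec:prymproof} that $\sum_jb_j(x_j^+-x_j^-)$ defines a section $\mathrm{aj}_\bfb$ of~$G$. We let
\[
\PDR(\bfb)\in H^{2p}(\Rbar)
\]
be any class that restricts to $\mathrm{aj}_\bfb^*[0]$ on~$U$, for instance the closure of a representing cycle.

\begin{lemma}\label{le:indep}
The number \eqref{eq:volDR} does not depend on this choice.
\end{lemma}

\begin{proof}
A class that vanishes on $U$ is a sum of push-forwards from the smooth proper stacks that cover the complement. This is \cite[Corollaire~8.2.8]{Del}, whose proof by weights applies to orbifolds. Now use the projection formula and Lemma~\ref{le:vanish}.
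\end{proof}

We write $[\,\cdot\,]_p$ for the part of complex degree~$p$.

\begin{prop}\label{prop:PDR}
On $U$ we have
\[
\PDR(\bfb)=2^{-g}\Bigl[\sum_\Delta j_{\Delta*}\mathsf P_\Delta(\bfb)\Bigr]_p,
\]
where $\Delta$ runs over the stable graphs with a positive even number of legs $z_i$ at every vertex.
\end{prop}

We deduce this from a statement about abelian varieties. Let $D$ be a normal crossing divisor in a complex manifold~$S$. Let $\mathsf n_r\colon D^{[r]}\to S$ be the manifold of points with $r$ ordered branches of~$D$. Let $d_e$ be the first Chern class of the normal bundle of the $e$-th branch. For a power series $f$ with $f(0)=1$ put
\[
f\langle D\rangle=\sum_{r\geq0}\frac1{r!}\,\mathsf n_{r*}\prod_{e=1}^r\frac{f(d_e)-1}{d_e}.
\]
This class is represented by the form $\prod_ef(\gamma_e)$, where the $\gamma_e$ are Thom forms of the local branches.

\begin{prop}\label{prop:theta}
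Let $A\to S\setminus D$ be a family of abelian varieties of dimension~$p$, with lattice $\Lambda$ and with a polarization $Q$ of Pfaffian~$\delta$. Suppose that at each point of $D$ the monodromies around the branches are
\[
x\mapsto x\pm Q(x,a_e)\,a_e\qquad(e=1,\dots,r),
\]
where $a_1,\dots,a_r$ are part of a basis of~$\Lambda$. Let $G\to S$ be the semi-abelian extension of the dual family. Let $\theta$ be the class of the symmetric $\bQ$-line bundle on $G$ that is trivial along the zero section and has polarization~$Q^{-1}$. Then in $H^{2p}(G)$
\[
[0]=\delta\,\bigl[\exp(\theta)\,f\langle D\rangle\bigr]_p,\qquad
f(x)=\sum_{l\geq0}B_{2l}\frac{(-x/2)^l}{l!}.
\]
\end{prop}

\subsection{Theta functions}

\begin{proof}[Proof of Proposition~\ref{prop:theta}]
Pull $A$ back to $G$ and let $\cP$ be the Poincar\'e bundle. It suffices to prove the formula over each relatively compact open subset of~$G$, and we fix one. Chern characters of coherent analytic sheaves are those of \cite{AH}.

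Let $k$ run through the multiples of a sufficiently divisible integer $k_0$. Let $\Theta_k$ be the square of a symmetric rigidified line bundle on $A$ of class $kQ/2$. It does not depend on the choice. We compute the direct image of $\Theta_k\otimes\cP$ for large $k$ and for $k=0$, and then interpolate.

\smallskip
\emph{Step 1: a proper model.} Let $\tau_e$ be local equations of the branches. Complete the $a_e$ to a basis of a primitive Lagrangian sublattice, and use it as a basis of the Lie algebra. Then
\[
\Lambda=\bZ^p+\{\Omega y+\alpha(y):y\in\Lambda'\}.
\]
Here $\Lambda'\subset\bZ^p$ has index $\delta$, the map $\alpha\colon\Lambda'\to\bQ^p$ is linear, and $\Omega$ lies in the Siegel upper half space. By the hypothesis on the monodromy,
\[
\Omega-\frac1{2\pi\ii}\operatorname{diag}(\log\tau_1,\dots,\log\tau_r,0,\dots,0)
\]
is holomorphic across~$D$. A point of $G$ is represented by a character $y\mapsto\exp(-2\pi\ii\,y\cdot w)$ of~$\Lambda'$. The bundle $\Theta_k\otimes\cP$ has the factor of automorphy
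\begin{equation}\label{eq:factor}
\exp\bigl(-\pi\ii k\,y\cdot\Omega y-2\pi\ii\,y\cdot(kz+w)\bigr).
\end{equation}

In the coordinates $u_e=\exp(2\pi\ii z_e)$ we have $A=(\bC^*)^p/\Lambda'$. For each $e\leq r$ fill in an infinite chain $\mathsf C$ of rational curves over $\tau_e=0$, with $u_e$ of order $j$ along the $j$-th component. The quotient by $\Lambda'$ is a manifold $\overline A$, proper and flat over the base. This is Mumford's construction \cite{Mum,FC} for the subdivision of $\bR^r$ into unit cubes.

We extend $\Theta_k\otimes\cP$ by allowing poles of order $kj^2/2$ along the $j$-th component of each chain. This condition is preserved by \eqref{eq:factor}. The bundle $\Theta_k$ has degree $k$ on the rational curves and is relatively ample for $k>0$. The subdivision and the pole orders depend only on the vectors $\pm a_e$, so the local models and line bundles glue.

\smallskip
\emph{Step 2: polynomiality.} Put $\chi(k)=\ch R\pr_*(\Theta_k\otimes\cP)$. We may assume that $\Theta_{k_0}$ is generated by its direct image $\cV$, a vector bundle. The Koszul complex gives
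\[
\sum_i(-1)^i\ch(\wedge^i\cV)\,\chi(k-ik_0)=0.
\]
Up to terms of positive degree, this operator is a power of the difference operator. So a higher power of the difference operator kills~$\chi$. Hence $\chi$ is a polynomial on all of $k_0\bZ$.

\smallskip
\emph{Step 3: large $k$.} The higher direct images vanish. Off $D$ the bundle $\cV_k=\pr_*(\Theta_k\otimes\cP)$ has the local basis
\[
\vartheta_\nu=\sum_{y\in\Lambda'}\exp\Bigl(\frac{\pi\ii}k\,\nu_y\cdot\Omega\nu_y
+2\pi\ii\,\nu_y\cdot\Bigl(z+\frac wk\Bigr)+2\pi\ii\,\nu\cdot\alpha(y)\Bigr),
\qquad\nu_y=\nu+ky,
\]
where $\nu$ runs through representatives of $\bZ^p/k\Lambda'$. As a section, the term with $u_e$-exponent $m$ vanishes to order $(m+kj)^2/2k$ along the $j$-th component over $\tau_e=0$. Regularity can be tested on each Fourier term. So a frame of $\cV_k$ across $D$ is given by
\begin{equation}\label{eq:frame}
\vartheta_\nu\prod_{e\leq r}\tau_e^{-\bar\nu_e^2/2k},\qquad
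\bar\nu_e\equiv\nu_e\bmod k,\quad -k/2\leq\bar\nu_e<k/2.
\end{equation}

Give $\Theta_k\otimes\cP$ the metric that has translation invariant curvature on the fibers and is normalized at the origin. In the resulting $L^2$-metric the $\vartheta_\nu$ are orthogonal, and a Gaussian integral gives
\[
\|\vartheta_\nu\|^2=\delta^{-1}\det(2k\im\Omega)^{-1/2}\exp(\varphi/k),\qquad
\varphi=2\pi\im w\cdot(\im\Omega)^{-1}\im w.
\]
Up to constants, $\det\im\Omega$ and $\exp(-\varphi)$ are the squared canonical norms of frames of the Hodge line bundle and of the theta bundle on~$G$. Both frames extend across~$D$. Replacing these two norms by smooth metrics multiplies the $L^2$-metric by a global positive function. After this change the $\vartheta_\nu$ have a common norm that is smooth and positive across~$D$. Its Chern form $\gamma$ represents $-\lambda_1/2-\theta/k$.

The Chern connection now has logarithmic poles. The operator $M_e$ that multiplies $\vartheta_\nu$ by $\bar\nu_e^2/2k$ is parallel, and along the $e$-th branch it is the negative of the residue. It is therefore independent of the chart and is defined on a tubular neighborhood of that branch.

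Choose a function $\varrho_e$ that is positive off the branch, equals $|\tau_e|$ times a smooth positive function near it, and equals one outside the tubular neighborhood. Modify the metric by the operator $\prod_e\varrho_e^{2M_e}$. This gives a smooth metric on $\cV_k$ that is diagonal in the frame \eqref{eq:frame}. Its Chern forms on the diagonal are $\gamma+\sum_e(\bar\nu_e^2/2k)\gamma_e$, where $\gamma_e=-\frac\ii\pi\partial\bar\partial\log\varrho_e$ is a Thom form. The tuples $(\bar\nu_e)_{e\leq r}$ are equidistributed, so
\[
\chi(k)=\delta k^p\exp\Bigl(-\frac{\lambda_1}2-\frac\theta k\Bigr)f_k\langle D\rangle,\qquad
f_k(x)=\frac1k\sum_{m=-k/2}^{k/2-1}\exp\Bigl(\frac{m^2x}{2k}\Bigr).
\]

In degree $p$ we absorb $k^p$ by multiplying each class of degree one by~$k$. The sum
\[
\frac1k\sum_{m=-k/2}^{k/2-1}m^{2l}=\frac{B_{2l+1}(k/2)-B_{2l+1}(-k/2)}{(2l+1)k}
\]
is a polynomial in $k$ with constant term $B_{2l}$. So $f_k(kx)$ specializes to $f(-x)$ at $k=0$. By Step~2,
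\begin{equation}\label{eq:chi0}
[\chi(0)]_p=(-1)^p\,\delta\,\bigl[\exp(\theta)\,f\langle D\rangle\bigr]_p.
\end{equation}

\smallskip
\emph{Step 4: $k=0$.} Off $D$ the complex $R\pr_*\cP$ is a line bundle on the zero section, placed in degree~$p$, see \cite[Chapter~14]{BL}. We claim that over $D$ its support is also contained in the zero section. Then $[\chi(0)]_p=(-1)^p[0]$, and \eqref{eq:chi0} finishes the proof.

The fiber over $\tau_1=\dots=\tau_r=0$ is $(\mathsf C^r\times(\bC^*)^{p-r})/\Lambda'$. Let $\Lambda''\subset\Lambda'$ be given by $y_1=\dots=y_r=0$. The quotient by $\Lambda''$ is a bundle with fiber $\mathsf C^r$ over the abelian variety $A_0=(\bC^*)^{p-r}/\Lambda''$. Since $H^*(\mathsf C^r,\cO)=\bC$, the cohomology of $\cP$ on this quotient is that of a flat line bundle on~$A_0$.

This cohomology vanishes unless the flat bundle is trivial. In that case we can change $w$, without changing the point of~$G$, so that the character is trivial on~$\Lambda''$. Translations act trivially on $H^*(A_0,\cO)$, so $\Lambda'/\Lambda''$ acts on it through the character. By the Cartan--Leray spectral sequence, the cohomology of $\cP$ on the fiber vanishes unless the character is trivial. This proves the claim.
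\end{proof}

\subsection{Application to Prym varieties}\label{sec:prymproof}

\begin{proof}[Proof of Proposition~\ref{prop:PDR}]
The stack $U$ is a global quotient by a linear group. So it receives a smooth map from a manifold that is injective on $H^{2p}$, and we may apply Proposition~\ref{prop:theta} to~$U$. Let $D$ be the divisor of active nodes. Take
\[
\Lambda=\tfrac12(1-\iota)H_1(\wh C,\bZ),\qquad Q=2\langle\cdot,\cdot\rangle,\qquad A=\bE_0^\vee/\Lambda,
\]
where $\langle\cdot,\cdot\rangle$ is the intersection form. The form $Q$ is integral on~$\Lambda$. The lattice dual to $\Lambda$ is $H_1(\wh C,\bZ)^-$, so the dual of $A$ is the Prym variety. On that lattice $\langle\cdot,\cdot\rangle$ has Pfaffian $2^g$, since the cover is ramified \cite[Chapter~12]{BL}. Thus $\delta=2^{p-g}$.

\smallskip
\emph{Monodromy.} The vanishing cycles over inactive nodes are invariant or null-homologous, so their twists act trivially on~$\Lambda$. An active node has vanishing cycles $v_e$ and~$\iota v_e$. The product of their twists acts on $\Lambda$ by $x\mapsto x\pm Q(x,a_e)a_e$ with $a_e=\frac12(v_e-\iota v_e)$.

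By the definition of $U$, each piece of $C$ cut at the active nodes has a connected preimage that contains some~$\wh z_i$. So there is a path $\ell$ between two ramification points that crosses $v_e$ once and meets no other active vanishing cycle. The class $\ell-\iota\ell\in H_1(\wh C,\bZ)^-$ pairs to $\pm1$ with $a_e$ and to zero with the other $a_{e'}$. Hence the $a_e$ are part of a basis of~$\Lambda$.

\smallskip
\emph{The section.} Join a ramification point to $x_j^+$ by a path $\ell$ that avoids the active vanishing cycles. Elements of $\bE_0$ have period zero on all other vanishing cycles. So their integrals over $\ell-\iota\ell$ are single-valued and bounded near the boundary. Thus $\mathrm{aj}_\bfb$ extends to a section of $G$ over~$U$.

There is also an element of $\bE$ with residues $\pm1$ at $x_j^\pm$ that has no residue at the other markings or at the active nodes. It then has no residue at any node, so $x_j^+$ and $x_j^-$ lie on the same component. The bundle $\cO(\sum_jb_j(x_j^+-x_j^-))$ therefore has multidegree zero and represents $\mathrm{aj}_\bfb$ on all of~$U$.

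\smallskip
\emph{The theta class.} Let $\cN$ be the universal line bundle on $\wh C\times_UG$. Over smooth curves, $-\frac12\pr_*c_1(\cN)^2$ is the rigidified symmetric theta class of the intersection form, see e.g.\ \cite{Hai}. Since $Q^{-1}$ is half that form, $\theta=-\frac14\pr_*c_1(\cN)^2$ over smooth curves.

On $G$ the difference of the two sides is a combination of boundary divisors. These are pulled back from $U$, because $G$ has connected fibers. The difference vanishes on the zero section, so it is zero. Hence
\[
\mathrm{aj}_\bfb^*\theta=\frac12\sum_jb_j^2\psi_j .
\]

Now pull back Proposition~\ref{prop:theta} by $\mathrm{aj}_\bfb$, and absorb the factor $2^p$ of $\delta$ by doubling each class of degree one. We have $(f(2x)-1)/x=\sB(-x)$ and $d_e=-\psi_h-\psi_{h'}$. Finally, $\mathsf n_{r*}/r!$ is the sum of $j_{\Delta*}/(2^r|\Aut\Delta|)$ over the graphs in the statement that have $r$ edges. This is the claimed formula.
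\end{proof}

\section{Ribbon graph volumes and DR-volumes}

\begin{proof}[Proof of Corollary~\ref{cor:graph}]
Euler's formula
\[
\int_0^\infty\frac{\ell^{2l-1}\,d\ell}{\exp(\ell)-1}=(-1)^{l-1}\frac{(2\pi)^{2l}B_{2l}}{4l}
\]
gives the identity of formal power series in $y$
\[
\int_0^\infty\exp\Bigl(\frac{\ell^2y}4\Bigr)\frac{\ell\,d\ell}{\exp(\ell)-1}=-\pi^2\,\sB(-\pi^2y).
\]
Insert \eqref{eq:N} into \eqref{eq:MV} with $L_j^2/4=-\pi^2b_j^2$. We have $\sum_vg_v+1-|V(\Delta)|=g-|E(\Delta)|$, and $W_\Delta$ has real dimension $2(p-|E(\Delta)|)$. So $\Delta$ contributes
\[
2^g(-\pi^2)^p\int_{W_\Delta}\mathsf P_\Delta(\bfb)
\]
to $\MV_\mu(2\pi\ii\bfb)$. The $\psi$-classes at the faces are pulled back from~$K_\Delta$. Theorem~\ref{thm:cycles} and \eqref{eq:volrib} now give the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{le:indep} we may use the right hand side of Proposition~\ref{prop:PDR} as $\PDR(\bfb)$ on all of~$\Rbar$. Then
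\[
\DRvol(\mu;\bfb)=2^{2p-g}\sum_\Delta\int_{j_\Delta^!\hDR}\St\cdot\mathsf P_\Delta(\bfb).
\]
All cylinder graphs occur in this sum. The other graphs with an edge contribute zero by Lemma~\ref{le:vanish}. If $n=0$, then $p\geq1$ and the trivial graph contributes zero for degree reasons. The first claim thus follows from Corollary~\ref{cor:graph}.

For $\bfb=0$ we may instead take $\PDR(0)=c_p(\bE_0^\vee)$, the self-intersection of the zero section. Mumford's relation for the Hodge bundles of $C$ and $\wh C$ gives $c(\bE_0)c(\bE_0^\vee)=1$. Since $c(\bE)=c(\bE_0)$ and $c_1(\cT)=-\zeta/2$, we obtain
\[
c(\bE/\cT)\,c(\bE_0^\vee)=\frac1{1-\zeta/2}.
\]
In degree $2p+n-1=2g-3+s+n$ this says that $\St\cdot\PDR(0)=(\zeta/2)^{2p+n-1}$. As $\wh\cD\to\cD$ has degree $2^{n-1}$, equation \eqref{eq:const} follows.
\end{proof}

\section{Examples and outlook}

\paragraph{\textbf{The empty stratum $\mu=(1,-1)$ in genus one}}
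This example shows the role of the deformation in Section~\ref{sec:walls}. Here $n=0$, and the DR-cycle is the boundary divisor $\{z_1=z_2\}\cong\Mbar_{1,1}$. On it $\zeta=-2\lambda_1$ has degree $-1/12$.

The only cylinder graph is a loop at a vertex of genus zero. Its Kontsevich polynomial is~$1$, so $\MV_\mu=\pi^2/12$ and $\cvol(\mu)=-1/12$ as well. The ribbon graph is a circle with a leaf inside the longer face. For $t=1$ the two perimeters agree, the leaf has length zero, and $X_1$ lies in the boundary. For generic perimeters the stack $X_t$ is the point given by this ribbon graph.

\medskip
\paragraph{\textbf{Other signatures}}
Theorems~\ref{thm:main} and~\ref{thm:cycles} cover all Witten--Kontsevich cycles, including those with univalent vertices. They do not cover zeros of even order or poles of order at least three, for which \eqref{eq:N} is not defined.

With an even zero there is in general no Kontsevich polynomial to compare with. For $\mu=(2,-1,-1)$ and $n=2$ the ribbon graphs consist of a loop and two labeled leaves at one vertex. To leading order, and for $L_1+L_2$ even, those with both leaves in one face have $|L_1-L_2|$ integer metrics in total. The others have $\min(L_1,L_2)$. The sum $\max(L_1,L_2)$ is not a polynomial. An extension of Theorem~\ref{thm:main} to strata with relative periods would therefore have to take a different form, and we do not give one here.

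\end{document}
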